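\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\INNN}{\IN^{\IN^\IN}}
\newcommand{\QCB}{\mathsf{QCB}}
\newcommand{\WE}{\mathsf{E}}
\newcommand{\Nk}[1]{\mathsf{N}\langle#1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof that $\INNN$ fails Normann's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of Schr\"oder's theorem that the
Kleene-Kreisel space $\INNN$ has a functionally closed subset which is not an
intersection of clopen sets. The subset is $\{F \mid \varphi(F)\geq 1\}$, where
$\varphi(F)$ is an explicit supremum of finite harmonic sums. By work of
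Normann, the theorem separates the extensional from the intensional hierarchy
of functionals over the reals.
\end{abstract}


\section{Introduction}

The continuous functionals of Kleene and Kreisel \cite{Kle,Kre} are a standard
model of computation at higher types. They form the spaces $\Nk{0}:=\IN$ and
$\Nk{k+1}:=\IN^{\Nk{k}}$, with exponentials taken in the cartesian closed
category $\QCB$ of quotients of countably based spaces. Concretely,
$\Nk{2}=\INNN$ consists of the continuous maps from the Baire space to $\IN$,
and its open sets are the sequentially open sets of the compact-open topology
\cite{ELS}.

A space satisfies \emph{Normann's condition} if each of its functionally closed
subsets\footnote{These are the zero sets of continuous maps into $[0,1]$.} is an
intersection of clopen sets. Our aim is a simple proof that $\INNN$ does not.
The interest of this fact comes from a question of Bauer, Escard\'o and Simpson
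\cite{BES}, who asked whether two natural hierarchies of functionals over the
reals are the same. Normann \cite{Nor05} reduced their question to the above
condition on the spaces $\Nk{k}$.

The theorem is due to Schr\"oder \cite{Sch10}, who had shown earlier that
$\INNN$ is not regular \cite{Sch09}. He takes a subspace of $\ell_1$ that is not
zero-dimensional and exhibits it as a retract of the product of a Cantor space
with a function space over countably many metric fans. That product is then
shown to be a retract of $\INNN$. Most of the work goes into the first
retraction. One could instead appeal to Normann's extension theorem for
real-valued functions \cite[Theorem~3.6]{Nor05}, but this rests in turn on an
approximation lemma for higher types.

We keep two ideas from \cite{Sch10}: to start from an Erd\H{o}s-type subspace of
$\ell_1$, and to encode its points by functionals that record which finite
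intervals carry a large sum, so that continuity yields bounds on tails. The new
ingredient is formula~\eqref{eq:phi}, which extends the norm to all of $\INNN$
in one step. Its continuity follows from a single estimate. The proof needs no
retraction, no intermediate function space and no extension theorem.

Section~\ref{sec:E} introduces a metric space $\WE$ with a weight function $w$.
Section~\ref{sec:transfer} maps $\WE$ into $\INNN$ and constructs $\varphi$.
The theorem is deduced in Section~\ref{sec:main}, and Section~\ref{sec:appl}
recalls its consequence for the two hierarchies.


\section{Definition of the metric space $\WE$}
\label{sec:E}

The letters $A,B,S,T$ stand for sets of positive integers. Intervals are
intervals of integers, so $[i,j]$ is empty if $j<i$. The \emph{weight} of $S$ is
\[
  w(S):=\sum_{i\in S}\frac1i \,.
\]
Let $\WE$ be the set of all $S$ of finite weight, with the metric
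$(S,T)\mapsto w(S\sd T)$, where $\sd$ is symmetric difference. This is a
well-known version of the complete Erd\H{o}s space \cite{DvM}. The next lemma is
the classical argument of Erd\H{o}s \cite{Erd}; compare
\cite[Section~2]{Sch10}.

\begin{Lemma}\label{l:erdos}
 Every clopen set $V\subseteq\WE$ with $\emptyset\in V$ has an element of
 weight at least $1$.
\end{Lemma}

\begin{proof}
 Suppose that $w<1$ on $V$. Put $S_0:=\emptyset$ and, for $n\geq1$,
 \[
   T_n:=S_{n-1}\cup\{n\},\qquad
   S_n:=\begin{cases} T_n & \text{if $T_n\in V$,}\\
                      S_{n-1} & \text{otherwise.}\end{cases}
 \]
 All $S_n$ lie in $V$, so their union $S$ has weight at most $1$. Both $S_n$ and
 $T_n$ are within distance $\frac1n+w(S\cap[n,\infty))$ of $S$, so both
 sequences converge to $S$. Since $V$ is closed, $S\in V$. Since $V$ is open,
 $T_n\in V$ for all large $n$. Thus $S$ contains all large $n$, which
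 contradicts the divergence of the harmonic series.
\end{proof}


\section{Transferring the weight to $\INNN$}
\label{sec:transfer}

\subsection{Convergent sequences of functionals}

For $\alpha\in\IN^\IN$, let $[\alpha]_m$ be the set of all $\beta\in\IN^\IN$
that agree with $\alpha$ at the positions $0,\dots,m-1$. The space $\INNN$ is
sequential and has the same convergent sequences as the compact-open topology.
Their description is standard; we include the proof for completeness.

\begin{Lemma}\label{l:conv}
 A sequence $(F_n)_n$ converges to $F_\infty$ in $\INNN$ if, and only if, for
 every $\alpha\in\IN^\IN$ there is some $m$ such that
 $F_n(\beta)=F_\infty(\alpha)$ whenever $\beta\in[\alpha]_m$ and
 $m\leq n\leq\infty$.
\end{Lemma}

\begin{proof}
 If the condition holds, any compact set is covered by finitely many such sets
 $[\alpha]_m$, so $F_n=F_\infty$ on it for all large $n$. Conversely, let it
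 fail at $\alpha$, and let $F_\infty$ be constant on $[\alpha]_l$. For each
 $m\geq l$ there are $\beta_m\in[\alpha]_m$ and a finite $n_m\geq m$ with
 $F_{n_m}(\beta_m)\neq F_\infty(\alpha)$. The compact set
 $\{\alpha\}\cup\{\beta_m\mid m\geq l\}$ is mapped into $\{F_\infty(\alpha)\}$
 by $F_\infty$, but by none of the $F_{n_m}$. So $(F_n)_n$ does not converge to
 $F_\infty$.
\end{proof}


\subsection{A map from $\WE$ into $\INNN$}

For $S\in\WE$ and $\alpha\in\IN^\IN$ we define\footnote{Testing a sequence on
the intervals $[i,\alpha(i)]$ is a familiar device. It appears, for instance, in
Richman's partially Cauchy sequences; see \cite{Nor15}.}
\begin{equation}\label{eq:FS}
  F_S(\alpha):=\begin{cases}
    1 & \text{if $\alpha(0)\cdot w\big(S\cap[i,\alpha(i)]\big)\geq1$
              for some $i\geq1$,}\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{Lemma}\label{l:FS}
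 Each $F_S$ is continuous, and $S\mapsto F_S$ is a continuous map from $\WE$ to
 $\INNN$.
\end{Lemma}

\begin{proof}
 Fix $S$ and $\alpha$. Choose $m\geq1$ with
 $\alpha(0)\cdot w(S\cap[m,\infty))<1$. Every $T\in\WE$ sufficiently close to
 $S$ satisfies the same inequality and agrees with $S$ on the finite set
 $\bigcup_{1\leq i<m}[i,\alpha(i)]$. Take such a $T$ and any
 $\beta\in[\alpha]_m$. The test in \eqref{eq:FS} fails at every $i\geq m$, both
 for $(T,\beta)$ and for $(S,\alpha)$. At every $i<m$ it has the same outcome
 for the two pairs. Hence $F_T(\beta)=F_S(\alpha)$. The case $T=S$ gives the
 first claim, and Lemma~\ref{l:conv} gives the second.
\end{proof}


\subsection{Construction of the function $\varphi$}

To every non-empty finite set $B$ we attach a number and two points of the Baire
space:
\[
  k_B:=\lceil 1/w(B)\rceil,\qquad
  q_B:=(k_B,0,0,\dots),\qquad
  p_B:=(k_B,0,\dots,0,\max B,0,0,\dots),
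\]
where the entry $\max B$ stands at position $\min B$. We say that $F\in\INNN$
\emph{accepts} a finite set $A$ if $F(p_B)\neq F(q_B)$ for all non-empty
$B\subseteq A$. Every $F$ accepts $\emptyset$, and subsets of accepted sets are
accepted. We define
\begin{equation}\label{eq:phi}
  \varphi(F):=\sup\big\{\,w(A)\;\big|\;\text{$F$ accepts $A$}\,\big\}.
\end{equation}

\begin{Lemma}\label{l:values}
 We have $\varphi(F_\emptyset)=0$, and $\varphi(F_S)\geq w(S)$ for all
 $S\in\WE$.
\end{Lemma}

\begin{proof}
 The functional $F_\emptyset$ is constant, so it accepts only $\emptyset$. If
 $B\subseteq S$ is finite and non-empty, then $F_S(q_B)=0$, whereas $i=\min B$
 witnesses $F_S(p_B)=1$, because $k_B\cdot w(B)\geq1$. So $F_S$ accepts every
 finite subset of $S$.
\end{proof}

\begin{Lemma}\label{l:phi}
 The function $\varphi$ is finite and continuous on $\INNN$.
\end{Lemma}

\begin{proof}
 Let $(F_n)_n$ converge to $F_\infty$, and let $k\geq1$ be an integer.
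 Lemma~\ref{l:conv} provides an $m\geq1$ such that each $F_n$ with
 $m\leq n\leq\infty$ is constant on each of the sets $[(j,0,0,\dots)]_m$,
 $j\leq k$. Suppose that such an $F_n$ accepts a non-empty set
 $B\subseteq[m,\infty)$. Then $p_B\in[q_B]_m$ and $F_n(p_B)\neq F_n(q_B)$. This
 forces $k_B>k$, that is,
 \begin{equation}\label{eq:tail}
   w(B)<1/k .
 \end{equation}
 Let $\varphi_m(F)$ be the largest weight of a subset of $[1,m-1]$ accepted by
 $F$. Splitting accepted sets at $m$, we obtain
 \[
   \varphi_m(F_n)\leq\varphi(F_n)\leq\varphi_m(F_n)+1/k
   \qquad\text{for $m\leq n\leq\infty$.}
 \]
 In particular $\varphi(F_\infty)$ is finite; by taking constant sequences, so
 is every value of $\varphi$. Now $\varphi_m(F)$ depends only on the values of
 $F$ at finitely many fixed points. For all large $n$ we therefore have
 $\varphi_m(F_n)=\varphi_m(F_\infty)$, and hence
 $|\varphi(F_n)-\varphi(F_\infty)|\leq1/k$. Thus $\varphi$ is sequentially
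 continuous, which suffices because $\INNN$ is sequential.
\end{proof}


\section{The main result}
\label{sec:main}

\begin{Theorem}[Schr\"oder]\label{t:main}
 Normann's condition fails in $\INNN$. Specifically, the set
 $Z:=\{F\mid\varphi(F)\geq1\}$ is functionally closed and is not an
 intersection of clopen sets.
\end{Theorem}

\begin{proof}
 The set $Z$ is the zero set of $\max\{0,1-\varphi\}$, which is continuous by
 Lemma~\ref{l:phi}. By Lemma~\ref{l:values}, $F_\emptyset\notin Z$. If $Z$ were
 an intersection of clopen sets, some clopen $C\supseteq Z$ would omit
 $F_\emptyset$. By Lemma~\ref{l:FS}, $V:=\{S\in\WE\mid F_S\notin C\}$ would be a
 clopen subset of $\WE$ containing $\emptyset$. Every $S\in V$ would satisfy
 $w(S)\leq\varphi(F_S)<1$, contrary to Lemma~\ref{l:erdos}.
\end{proof}

The higher types follow in the usual way, as in \cite{Sch10}.

\begin{Corollary}\label{c:higher}
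 Normann's condition fails in $\Nk{k}$ for all $k\geq2$.
\end{Corollary}

\begin{proof}
 Constant sequences and evaluation at $0$ make $\Nk{0}$ a retract of $\Nk{1}$.
 If $X$ is a retract of $Y$ in $\QCB$, then precomposition makes $\IN^X$ a
 retract of $\IN^Y$. By induction, each $\Nk{j}$ is a retract of $\Nk{j+1}$. So
 there are continuous maps $e\colon\Nk{2}\to\Nk{k}$ and
 $r\colon\Nk{k}\to\Nk{2}$ with $r\circ e=\mathrm{id}$. The set $r^{-1}[Z]$ is
 functionally closed. If it were an intersection of clopen sets, its preimage
 $Z$ under $e$ would be one too.
\end{proof}

\begin{Remark}
 Although we did not need it, the same estimate shows that $\WE$ is a retract of
 $\INNN$, in analogy with \cite[Section~3]{Sch10}. Define $\rho(F)$ recursively
 by letting $n\in\rho(F)$ if, and only if, $F$ accepts
 $(\rho(F)\cap[1,n-1])\cup\{n\}$. Then $F$ accepts all finite subsets of
 $\rho(F)$, so $\rho(F)\in\WE$. Each initial segment of $\rho(F)$ depends on
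 finitely many fixed values of $F$. In the setting of the proof of
 Lemma~\ref{l:phi}, the estimate \eqref{eq:tail} therefore gives
 $w(\rho(F_n)\sd\rho(F_\infty))\leq2/k$ for all large $n$. So $\rho$ is
 continuous. Finally, $F_S(p_{\{i\}})=1$ holds only if $i\in S$, so $F_S$
 accepts exactly the finite subsets of $S$. Hence $\rho(F_S)=S$ and
 $\varphi(F_S)=w(S)$.
\end{Remark}


\section{An application in Computable Analysis}
\label{sec:appl}

A functional programming language can treat the real numbers as an abstract
data type, or it can represent them by streams of digits. Iterating the function
space construction on the corresponding models gives the \emph{extensional} and
the \emph{intensional hierarchy} of functionals over $\IR$. They are defined in
\cite{BES}, where they are shown to be equal at levels $0$, $1$ and $2$.

We use Normann's theorem \cite[Theorems~4.17 and~5.5]{Nor05} in the form given
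in \cite[Section~5]{Sch10}: the hierarchies are equal at level $k+1$ exactly
when $\Nk{k}$ satisfies Normann's condition. Together with
Corollary~\ref{c:higher}, it yields Schr\"oder's answer to the question of
Bauer, Escard\'o and Simpson.

\begin{Theorem}[Schr\"oder]
 At every level $k\geq3$, the extensional hierarchy over the reals differs from
 the intensional one.
\end{Theorem}


\end{document}
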